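\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\M}{\mathcal M}
\newcommand{\hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\mO}{\mathcal O}
\newcommand{\mL}{\mathcal L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\xb}{\boldsymbol x}
\newcommand{\yb}{\boldsymbol y}
\newcommand{\pb}{\boldsymbol p}
\newcommand{\qb}{\boldsymbol q}
\newcommand{\Qb}{\boldsymbol Q}
\newcommand{\rR}{\mathrm R}
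\newcommand{\rL}{\mathrm L}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Uc}{U^{\mathrm{char}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Infraparticles with superselected momentum\\ in two-dimensional quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a local, relativistic theory on two-dimensional Minkowski space which describes infraparticles with superselected momentum. Plane waves of any two distinct momenta induce inequivalent irreducible representations, and the representations induced by the asymptotic functionals have centers without atoms. This proves a conjecture of Dybalski and Tanimoto. We also compute the asymptotic functionals of an arbitrary chiral theory in an arbitrary irreducible product representation. There the direction of motion is superselected exactly when the representation contains no `waves', and the momentum is never superselected.
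\end{abstract}

\section{Introduction}

The long-range field of an electron records its velocity. One therefore expects that in quantum electrodynamics the electron has no sharp mass, and that its plane waves of different momenta lie in different superselection sectors \cite{Sch63,Bu82,Bu86}. This \emph{momentum superselection} has been proved in non-relativistic models, starting with the work of Fr\"ohlich \cite{Fr73}; see \cite{CD18} for a more recent proof and further references. For local, relativistic theories it can be formulated in terms of the particle weights of Buchholz, Porrmann and Stein \cite{BPS91,Po04}. To our knowledge, no local theory with this property has been constructed.

The closest result is due to Dybalski and Tanimoto \cite{DT12}. They considered chiral theories whose two components are $\mathbb Z_2$ fixed-point nets in their odd representations, and showed that the \emph{sign} of the momentum is superselected. Their proof embeds the theory in an asymptotically complete vacuum theory. In their examples the asymptotic functionals induce representations of type I with atomic center. In Section~4 of \cite{DT12} they conjectured that there are theories in which these representations are not of this kind, and that some of them describe infraparticles with superselected momentum. Later work on two-dimensional infraparticles established asymptotic completeness \cite{DT13} and non-trivial scattering \cite{DM21}, without addressing this conjecture.

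In the present paper we first determine what chiral theories can provide. Theorem~\ref{chiral} describes the asymptotic functionals of every chiral net in an irreducible product representation. It assumes no symmetry group, no M\"obius covariance and no ambient vacuum theory. Right-moving and left-moving plane waves turn out to be inequivalent in every charged representation of this kind. However, at most two sectors occur, so the conjecture cannot be realized in this class.

Our main result, Theorem~\ref{main}, proves the conjecture. The model consists of a free field of mass one and a generalized free field \cite{Gr61} of scaling dimension $1/4$. The latter has a one-parameter family of inequivalent vacua, obtained by adding a constant $c$ to the field. It also admits coherent clouds of finite energy whose classical field $f$ satisfies
\begin{equation}
\lim_{t\to\infty}f(t,vt)=c(v),\qquad |v|<1,
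\end{equation}
with a strictly increasing function $c$. In the representation given by such a cloud the mass operator has no eigenvalues, and a massive particle of velocity $v$ ends up in the vacuum labelled by $c(v)$. The value of the field at spacelike infinity of a plane wave thus determines its momentum. It plays the role which the asymptotic electric flux has in electrodynamics.

We use several known ideas. Coherent representations of positive energy go back to Roepstorff \cite{Ro70}, and the detection of massive particles by local observables to Araki and Haag \cite{AH67}. Vacua associated with positive energy representations were studied in \cite{Bo65,BF82,BW92}. In particular, Buchholz and Wanzenberg \cite{BW92} described the spacelike asymptotics of states by a vacuum under a condition of timelike asymptotic abelianness. They also showed by an example that the asymptotic vacuum structure can be involved when this condition fails. These are precedents for Proposition~\ref{vacuum} and for our choice of model, respectively.

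Section~\ref{general} fixes the framework. Section~\ref{chiral-section} treats chiral theories. Section~\ref{model}, which is independent of it, contains the model and the main theorem. Section~\ref{outlook} lists what remains open. The asymptotic functionals of the model are computed in Appendix~\ref{appA}, and two auxiliary lemmas are proved in Appendix~\ref{appB}.

\section{Particle aspects of two-dimensional theories}\label{general}

\subsection{Preliminaries}

We work in the framework of \cite{DT12}. We write $x=(t,\xb)$, $px=p^0t-\pb\xb$ and $\mO_r=\{|t|+|\xb|<r\}$. We set $\jb{x}=(1+|x|^2)^{1/2}$, with the Euclidean norm. The Fourier transform is $\hat g(p)=\int e^{ipx}g(x)\,d^2x$, and $\hat f(p)=\int e^{ips}f(s)\,ds$ on the line. Scalar products are linear in the second argument.

\begin{definition}\label{net}
A local net $(\fA,U)$ on $\RR^2$ assigns $C^*$-algebras $\fA(\mO)\subset B(\hil)$ to open bounded regions, isotonously, so that spacelike separated algebras commute. Here $U(x)=e^{iHt-i\boldsymbol P\xb}$ is a continuous unitary representation with spectrum in the closed forward lightcone $V_+$. The automorphisms $\alpha_x=\operatorname{Ad}U(x)$ satisfy $\alpha_x(\fA(\mO))=\fA(\mO+x)$, and $x\mapsto\alpha_x(A)$ is norm continuous for each $A$ in the quasilocal algebra $\fA$.
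\end{definition}

Let $P_E$ be the spectral projection of $H$ for $[0,E]$. The subspaces $\hil_\pm=\ker(H\mp\boldsymbol P)$ describe massless Wigner particles, or `waves'. An irreducible representation is \emph{charged} if it has no non-zero translation invariant vector.

Every positive energy representation $\pi$ has unique \emph{canonical} translations \cite{BB85}. They implement $\alpha$, belong to $\pi(\fA)''$, and have spectrum in $V_+$ with Lorentz invariant lower boundary on each invariant subspace. By uniqueness, they are compatible with unitary equivalence and with passing to subrepresentations. In an irreducible representation two implementations differ by a character. An implementation is then canonical if its spectrum lies in $V_+$ and contains $0$, or if its spectrum is $\{p\in V_+\,|\,p^2\ge1\}$.

\subsection{Particle weights and asymptotic functionals}

An operator $B\in\fA$ is \emph{almost local} if its distance from $\fA(\mO_r)$ decreases faster than any power of $r$. It is \emph{energy decreasing} if its energy-momentum transfer (Arveson spectrum) is compact and disjoint from $V_+$. Let $\mL_0$ be the space of operators with both properties, and let $\mL$ be the left ideal of finite sums of products $AB$ with $A\in\fA$, $B\in\mL_0$.

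\begin{theorem}[\cite{Bu90}]\label{buchholz}
(a) Let $V$ be a continuous one-parameter unitary group, $B$ a bounded operator and $B(s)=V(s)BV(s)^*$. If all products $B(s_1)\cdots B(s_n)$ annihilate $\Psi$, then
\[
\int ds\,\|B(s)\Psi\|^2\le(n-1)\|\Psi\|^2\int ds\,\|[B^*,B(s)]\|.
\]
(b) In a local net, for $A\in\fA$, $B\in\mL_0$, $\Psi\in P_E\hil$ and all $t$,
\[
\int d\xb\,\|\alpha_{(t,\xb)}(AB)\Psi\|^2\le C_{B,E}\|A\|^2\|\Psi\|^2 .
\]
\end{theorem}

For fixed $L,L'\in\mL$, the forms
\begin{equation}\label{forms}
\sigma_t(\Psi',\Psi)=\int d\xb\,(\alpha_{(t,\xb)}(L')\Psi'|\alpha_{(t,\xb)}(L)\Psi)
\end{equation}
are thus bounded on $P_E\hil$, uniformly in $t$. The \emph{asymptotic functional} of a vector $\Psi$ of bounded energy is
\begin{equation}\label{limit}
\psi^{\out}_\Psi(L',L)=\lim_{t\to\infty}\sigma_t(\Psi,\Psi).
\end{equation}
The general definition uses limit points of time averages. We will prove that the ordinary limit exists in all our theories, so the two definitions agree. A net \emph{describes infraparticles} if some $\psi_\Psi^\out$ is non-zero although $\hil_+$ or $\hil_-$ contains only invariant vectors.

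A \emph{particle weight} is a non-zero, positive, translation invariant sesquilinear form $\psi$ on $\mL$ such that $\psi(AL',L)=\psi(L',A^*L)$ for $A\in\fA$. One also requires the functions $x\mapsto\psi(L',\alpha_x(L))$ to be continuous, with spectrum in a fixed shifted cone $V_+-q$, $q\in V_+$. Non-zero asymptotic functionals are particle weights \cite{Po04}. The GNS construction gives vectors $|L\rangle$, a representation $\pi_\psi(A)|L\rangle=|AL\rangle$ and translations $U_\psi(x)|L\rangle=|\alpha_x(L)\rangle$. The weight is \emph{pure} if $\pi_\psi$ is irreducible. Its \emph{characteristic energy-momentum} $(Q^0,\Qb)$ is defined by
\begin{equation}
\Uc(x)=e^{iQ^0t-i\Qb\xb}=U^{\mathrm{can}}_{\pi_\psi}(x)U_\psi(x)^{-1}\in\pi_\psi(\fA)'.
\end{equation}
A subrepresentation is \emph{right-moving} if it acts within the spectral subspace $\Qb\ge0$, and \emph{left-moving} if it acts within $\Qb<0$.

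\begin{definition}[\cite{DT12}]\label{direction}
The infraparticles of a net have superselected direction of motion if the forms $\psi^\out_\Psi$, for all $\Psi\neq0$ of bounded energy, induce representations of type I with atomic center, and:
\begin{enumerate}
\item each of them has both right-moving and left-moving irreducible subrepresentations;
\item no right-moving irreducible subrepresentation of any of them is equivalent to a left-moving irreducible subrepresentation of any of them.
\end{enumerate}
\end{definition}

Momentum superselection is described in \cite{DT12} by the requirement that, in a decomposition of $\pi_\psi$ into irreducible representations, components with different characteristic energy-momenta be inequivalent, up to a null set. The following formulation does not refer to a choice of decomposition. Our model satisfies both.

\begin{definition}\label{momentum}
A particle weight $\psi$ has superselected momentum if $\Qb$ is not a multiple of the identity and all $\Uc(x)$ lie in the center of $\pi_\psi(\fA)''$.
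\end{definition}

The second condition says that disjoint Borel sets of characteristic energy-momenta carry disjoint subrepresentations.

\section{Particle aspects of chiral theories}\label{chiral-section}

\subsection{Preliminaries}

A local net $(\A,V)$ on $\RR$ assigns von Neumann algebras $\A(I)\subset B(\K)$ to open bounded sets, isotonously, so that algebras of disjoint sets commute. It is covariant under $\beta_s=\operatorname{Ad}V(s)$, where $V(s)=e^{isT}$ and $T$ has spectrum $[0,\infty)$. Throughout this section the quasilocal $C^*$-algebra $\A$ acts irreducibly on $\K$. We write $A(f)=\int ds\,f(s)\beta_s(A)$.

Two such nets $(\A_1,V_1)$, $(\A_2,V_2)$ define a net on $\hil=\K_1\otimes\K_2$. In the coordinates $s_1=(t-\xb)/\sqrt2$, $s_2=(t+\xb)/\sqrt2$ one sets $U(x)=V_1(s_1)\otimes V_2(s_2)$. The algebras $\A_1(I)\bar\otimes\A_2(J)$ of the double cones $I\times J\subset\mO$ generate a von Neumann algebra, and $\fA(\mO)$ consists of its elements with norm continuous orbits. This is the \emph{regular chiral net} $(\fA,U)$ in an irreducible product representation. Its subspaces of waves are
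\[
\hil_+=\K_1\otimes\ker T_2,\qquad \hil_-=\ker T_1\otimes\K_2 .
\]

\subsection{The vacuum at infinity}

The following proposition replaces the ambient vacuum theory of \cite{DT12}. It is related to the results of \cite{Bo65,BF82,BW92} mentioned above. We give a direct proof in the form that we need.

\begin{proposition}\label{vacuum}
There is a state $\omega_\infty$ on $\A$ such that $\beta_s(A)\to\omega_\infty(A)1$ weakly as $|s|\to\infty$, for all $A\in\A$. Its GNS representation $(\pi_0,\K_0,\Omega)$ is locally normal and irreducible. The translations $V_0(s)\pi_0(A)\Omega=\pi_0(\beta_s(A))\Omega$ have a positive generator $T_0$, with kernel $\mathbb C\Omega$.
\end{proposition}

\begin{proof}
In this proof $P_E$ refers to $T$, and $E>0$. Let $A=A^*\in\A((-r,r))$. Since $[\beta_s(A),\beta_{s'}(A)]$ is antisymmetric in $s,s'$ and vanishes for $|s-s'|\ge2r$, any Schwartz functions $f_1,f_2$ satisfy
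\[
\|[A(f_1),A(f_2)]\|\le\|A\|^2\int_{|s-s'|\le2r}ds\,ds'\,|f_1(s)f_2(s')-f_1(s')f_2(s)|.
\]
The integrand is at most $|f_1(s)-f_1(s')||f_2(s')|+|f_1(s')||f_2(s')-f_2(s)|$. Taking $f_1=\bar f$, $f_2=f(\cdot-y)$ and integrating over $y$, we obtain
\begin{equation}\label{gain}
\int dy\,\|[A(f)^*,\beta_y(A(f))]\|\le8r^2\|A\|^2\|f\|_1\|f'\|_1 .
\end{equation}
Choose a real, even Schwartz function $g$ with $\hat g=1$ on $[-\frac12,\frac12]$ and $\supp\hat g\subset[-1,1]$. Write $g_\lambda(s)=\lambda g(\lambda s)$, and likewise for other functions, with $\lambda\in2^{\mathbb Z}$. Then $g_2-g=f+\bar f$, where $f$ is Schwartz and $\supp\hat f\subset[-2,-\frac12]$. Hence
\begin{equation}\label{dyadic}
A(g_{2\lambda})-A(g_\lambda)=B_\lambda+B_\lambda^*,\qquad B_\lambda=A(f_\lambda).
\end{equation}
A product of more than $2E/\lambda$ translates of $B_\lambda$ annihilates $P_E\K$. For $f_\lambda$, the right-hand side of \eqref{gain} equals $C\lambda$. Theorem~\ref{buchholz}(a) therefore gives, uniformly in $\lambda$,
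\[
\int ds\,\|\beta_s(B_\lambda)\Psi\|^2\le CE\|\Psi\|^2,\qquad\Psi\in P_E\K .
\]
The function $s\mapsto\beta_s(B_\lambda)\Psi$ is its own convolution with $g_{4\lambda}$. As a convolution of two $L^2$ functions it tends to zero at infinity, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{small}
\|B_\lambda P_E\|\le C\sqrt{\lambda E}.
\end{equation}
By \eqref{dyadic} and \eqref{small}, $P_EA(g_\lambda)P_E$ converges in norm as $\lambda\to0$. So the bounded sequence $A(g_\lambda)$ converges weakly. By locality its limit commutes with $\A$, and is thus a scalar $\omega_\infty(A)$. Summing \eqref{small}, we get
\begin{equation}\label{rate}
\|P_EX_\lambda P_E\|\le C\sqrt{\lambda E},\qquad X_\lambda=A(g_\lambda)-\omega_\infty(A)1 .
\end{equation}
We have $P_EAP_E=P_EA(g_\Lambda)P_E$ for $\Lambda\ge2E$. The difference $A(g_\Lambda)-A(g_\lambda)$ is a finite sum of terms \eqref{dyadic}, whose translates tend weakly to zero. As $\lambda$ in \eqref{rate} is arbitrary, $\beta_s(A)\to\omega_\infty(A)1$ weakly. Linearity and norm density extend this to all of $\A$.

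The state $\omega_\infty$ is translation invariant. On $\A(I)$ it is the pointwise limit of a sequence of normal states, hence normal, since preduals are weakly sequentially complete \cite[Corollary III.5.2]{Ta}. It follows that $\pi_0$ is locally normal and $V_0$ is continuous. For any $\hat f\in C_c^\infty(-\infty,0)$, the argument preceding \eqref{small} gives $\beta_s(A(f))\Psi\to0$. So $\omega_\infty(A(f)^*A(f))=0$, which means $T_0\ge0$.

For $\lambda\le1$ we have $X_\lambda P_1=P_2X_\lambda P_1$. Taking a unit vector $\Psi\in P_1\K$, we infer from \eqref{rate} that
\[
\|\hat g(T_0/\lambda)\pi_0(A)\Omega-\omega_\infty(A)\Omega\|^2=\omega_\infty(X_\lambda^2)=\lim_{s\to\infty}\|X_\lambda V(-s)\Psi\|^2\le C\lambda .
\]
Hence $\ker T_0=\mathbb C\Omega$. Finally, for $Y\in\pi_0(\A)'$ and $F\in\pi_0(\A)$, the function $(Y^*\Omega|V_0(s)F\Omega)=(F^*\Omega|V_0(-s)Y\Omega)$ has spectrum in both half-lines, so it is constant. Thus $Y^*\Omega\in\mathbb C\Omega$, and $Y$ is a scalar.
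\end{proof}

\subsection{Infraparticles with superselected direction of motion}

Let $(\pi_{i,0},\K_{i,0},\Omega_i,V_{i,0})$ be given by Proposition~\ref{vacuum} for the net $\A_i$, and let $\iota_i$ be its defining representation. By local normality,
\[
\pi_\rR=\iota_1\otimes\pi_{2,0},\qquad\pi_\rL=\pi_{1,0}\otimes\iota_2
\]
are well defined on the local von Neumann algebras. Their restrictions to $\fA$ are irreducible, because every local operator is a $\sigma$-weak limit of its averages over small translations. They act on $\hil_\rR=\K_1\otimes\K_{2,0}$ and $\hil_\rL=\K_{1,0}\otimes\K_2$, with canonical translations $U_\rR=V_1\otimes V_{2,0}$ and $U_\rL=V_{1,0}\otimes V_2$. Define isometries $J_\rR:\hil\to\hil_\rR\otimes\K_2$ and $J_\rL:\hil\to\hil_\rL\otimes\K_1$ by
\[
J_\rR(\Psi_1\otimes\Psi_2)=(\Psi_1\otimes\Omega_2)\otimes\Psi_2,\qquad
J_\rL(\Psi_1\otimes\Psi_2)=(\Omega_1\otimes\Psi_2)\otimes\Psi_1 .
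\]

\begin{theorem}\label{chiral}
Let $(\fA,U)$ be a regular chiral net in an irreducible product representation, and let $\Psi$ have bounded energy.
\begin{enumerate}
\item[(a)] The limit $\psi=\psi_\Psi^\out$ in \eqref{limit} exists for all $L,L'\in\mL$, and
\begin{equation}\label{chiral-formula}
\psi(L',L)=\sum_{j=\rR,\rL}\int d\xb\,\big(J_j\Psi\,\big|\,(\pi_j(\alpha_{(0,\xb)}(L'^*L))\otimes1)J_j\Psi\big).
\end{equation}
\item[(b)] The right-moving part of $\pi_\psi$ is a multiple of $\pi_\rR$, and is zero if and only if $\Psi\in\hil_-$. The left-moving part is a multiple of $\pi_\rL$, and is zero if and only if $\Psi\in\hil_+$. Moreover $Q^0=|\Qb|$, and $\Qb$ has absolutely continuous spectrum.
\item[(c)] $\pi_\rR\simeq\pi_\rL$ if and only if $U$ has a non-zero invariant vector.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\Psi\in P_E\hil$. By a partition of unity in momentum space, $L$ and $L'$ are finite sums of terms $AB$, where $B\in\mL_0$ lowers either $T_1$ or $T_2$ by at least a fixed $\delta>0$. Choose non-zero $\Phi_i\in\K_i$ with $T_i$-spectrum in $[0,\delta/2]$, and $h\in C_c^\infty(\RR)$ equal to one on $[0,\sqrt2E]$. Put
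\[
\mathcal E_i=\{h(T_i)F\Phi_i\,|\,F\in\A_i\text{ local}\}.
\]
(Similar vectors are used in \cite{BF82,DT13}.) The algebraic tensor product of $\mathcal E_1$ and $\mathcal E_2$ lies in some $P_{E'}\hil$. By irreducibility, its closure contains $P_E\hil$. Theorem~\ref{buchholz}(b) applies in the defining representation and in $\pi_\rR$, $\pi_\rL$. It therefore suffices to prove the polarized version of \eqref{chiral-formula} for product vectors $\Psi,\Psi'$ with factors in $\mathcal E_i$.

If $B$ lowers $T_1$ by at least $\delta$, its translates annihilate $V_1(a)\Phi_1\otimes\Psi_2$. Hence
\[
\|\alpha_x(B)(V_1(a)F\Phi_1\otimes\Psi_2)\|\le C\|[\alpha_x(B),\beta_a(F)\otimes1]\|\le C\jb{s_1-a}^{-2},
\]
uniformly in $s_2$. Since $h(T_1)$ is the integral of $V_1(a)$ against a Schwartz function, $\|\alpha_x(B)\Psi\|\le C\jb{s_1}^{-2}$. Treating the other terms symmetrically, we get
\begin{equation}\label{domination}
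\|\alpha_x(L)\Psi\|+\|\alpha_x(L')\Psi'\|\le C(\jb{s_1}^{-2}+\jb{s_2}^{-2}).
\end{equation}

For $Y\in\A_1(I)\bar\otimes\A_2(J)$, the slice of $Y$ by the functional $(\Psi_1'|\,\cdot\,\Psi_1)$ lies in $\A_2(J)$. Proposition~\ref{vacuum}, applied to this slice, gives
\begin{equation}\label{slice}
\lim_{t\to\infty}(\Psi'|\alpha_{(t,t)}(Y)\Psi)=(J_\rR\Psi'|(\pi_\rR(Y)\otimes1)J_\rR\Psi).
\end{equation}
This extends to $Y\in\fA$ by norm density. In the part $\xb>0$ of the integral \eqref{forms}, substitute $\xb=t+\yb$. For $t>0$ we have $s_2\ge|s_1|=|\yb|/\sqrt2$ there, so the integrand is bounded by $C\jb{\yb}^{-4}$. Dominated convergence and \eqref{slice} give the term $j=\rR$. In the same way, the part $\xb<0$ gives the term $j=\rL$.

(b) Set $F^j_L(\xb)=(\pi_j(L)U_j(0,\xb)^*\otimes1)J_j\Psi$. By (a), the map $|L\rangle\mapsto F^\rR_L\oplus F_L^\rL$ is an isometry into
\[
L^2(\RR;\hil_\rR\otimes\K_2)\oplus L^2(\RR;\hil_\rL\otimes\K_1).
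\]
It identifies $\pi_\psi$ with a subrepresentation of $(\pi_\rR\otimes1)\oplus(\pi_\rL\otimes1)$. The canonical translations thus act pointwise by $U_\rR$ and $U_\rL$. Since $T_i\geq0$, the function $F_L^\rR$ is a superposition of exponentials $e^{i\qb\xb}$ with $\qb\ge0$, and $F_L^\rL$ of those with $\qb\le0$. The invariance of $\Omega_i$ gives, for $y=(y^0,\yb)$,
\[
F^\rR_{\alpha_y(L)}(\xb)=U_\rR(y)F^\rR_L(\xb+\yb-y^0),\qquad
F^\rL_{\alpha_y(L)}(\xb)=U_\rL(y)F^\rL_L(\xb+\yb+y^0).
\]
After Fourier transformation, $(Q^0,\Qb)$ is therefore multiplication by $(|\qb|,\qb)$. In particular, the right-moving and left-moving subspaces are the closures of $\{F_L^\rR\oplus0\}$ and $\{0\oplus F_L^\rL\}$. They carry subrepresentations of multiples of the irreducible representations $\pi_\rR$ and $\pi_\rL$, and these are again such multiples.

If $\Psi\in\hil_-$, then $J_\rR\Psi$ is invariant under $U_\rR\otimes1$, so all $F_L^\rR$ vanish. Conversely, suppose they all vanish. Then $(A(f)\otimes1)\Psi=0$ for all local $A\in\A_1$ and all $\hat f\in C_c^\infty(-\infty,0)$. By \cite[Lemma A.1(b)]{DT12}, in an irreducible net on $\RR$ every vector annihilated by all such $A(f)$ is translation invariant. Hence $\Psi\in\ker T_1\otimes\K_2=\hil_-$. The left-moving case is symmetric.

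(c) An equivalence of $\pi_\rR$ and $\pi_\rL$ intertwines $U_\rR$ and $U_\rL$. The group $U_\rR(t,t)$ has non-zero invariant vectors, hence so does $U_\rL(t,t)$, that is, $\ker T_2\ne\{0\}$. Likewise $\ker T_1\neq\{0\}$. Conversely, if $\ker T_i\ne\{0\}$ for $i=1,2$, then the state $\omega_\infty$ of $\A_i$ is a vector state on $\K_i$. So $\pi_{i,0}\simeq\iota_i$, and $\pi_\rR\simeq\pi_\rL$.
\end{proof}

\begin{corollary}
In every charged irreducible product representation of a chiral net, condition 2 of Definition~\ref{direction} holds. The direction of motion is superselected if and only if $\hil_+=\hil_-=\{0\}$. No asymptotic functional has superselected momentum.
\end{corollary}

\begin{proof}
By (b), $\pi_\psi$ is of type I and its center has dimension at most two. Condition 2 follows from (c). By (b), condition 1 holds for all $\Psi\ne0$ exactly when $\hil_\pm=\{0\}$. Finally, an operator $\Qb$ with continuous spectrum cannot be affiliated with a finite-dimensional center.
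\end{proof}

The main theorem of \cite{DT12} is the case where both $\A_i$ are $\mathbb Z_2$ fixed-point nets on their odd subspaces. There $\pi_{i,0}$ is the representation on the even subspace.

\section{Infraparticles with superselected momentum}\label{model}

\subsection{The net of observables}

Let $\omega_{\pb}=\sqrt{1+\pb^2}$ and $\bar p=(\omega_{\pb},\pb)$. The single-particle space is $\fh=\fh_1\oplus\fh_2$, where
\[
\fh_1=L^2(\RR,d\pb),\qquad\fh_2=L^2((0,\infty)\times(-1,1),dk\,dw).
\]
The translations $u(x)$ multiply by $e^{ipx}$, with $p=\bar p$ on $\fh_1$ and $p=(k,kw)$ on $\fh_2$. For a pair $g=(g_1,g_2)$ of \emph{real} functions in $C_c^\infty(\RR^2)$ we set $Kg=K_1g_1\oplus K_2g_2$, where
\begin{equation}
(K_1g_1)(\pb)=\omega_{\pb}^{-1/2}\hat g_1(\bar p),\qquad
(K_2g_2)(k,w)=k^{-1/4}(1-w^2)^{-3/8}\hat g_2(k,kw).
\end{equation}
Thus $\|K_2g_2\|^2=\int_{V_+}d^2p\,(p^2)^{-3/4}|\hat g_2(p)|^2$. These are the single-particle structures of the free field of mass one and of a generalized free field. As usual, $K$ has dense range, and $\im(Kg|Kg')=0$ if $g,g'$ have spacelike separated supports.

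On the symmetric Fock space $\F$ over $\fh$, with vacuum $\Omega$, let $D(\zeta)=\exp(a^*(\zeta)-a(\zeta))$ and $W(g)=D(iKg)$. We regard $\fh$ as a subspace of $\F$, and recall that
\begin{gather}
D(\zeta)D(\zeta')=e^{-i\im(\zeta|\zeta')}D(\zeta+\zeta'),\qquad
D(\zeta)^*W(g)D(\zeta)=e^{2i\re(\zeta|Kg)}W(g),\label{weyl}\\
\|D(\zeta)\Omega-\Omega-\zeta\|\le\|\zeta\|^2.\label{taylor}
\end{gather}
If $x\to\infty$ along a timelike or spacelike ray, then $u(x)\to0$ weakly by the Riemann--Lebesgue lemma. Consequently
\begin{equation}\label{weak}
D(u(x)\zeta)\to e^{-\|\zeta\|^2/2}1\quad\text{weakly.}
\end{equation}

Let $\M(\mO)=\{W(g)\,|\,\supp g\subset\mO\}''$. The quasilocal $C^*$-algebra $\M$ acts irreducibly on $\F$. Let $U_0$ be the second quantization of $u$; from now on $\alpha_x=\operatorname{Ad}U_0(x)$. Let $N$ be the number operator of $\fh_1$ and $Z=(-1)^N$. The observables are
\begin{equation}
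\fB(\mO)=\{A\in\M(\mO)\,|\,ZAZ=A,\ x\mapsto\alpha_x(A)\text{ is norm continuous}\}.
\end{equation}
This net is local and Poincar\'e covariant, and its vacuum representation acts on $\ker(Z-1)$. Averaging over $\operatorname{Ad}Z$ and over small translations shows that $\fB''=\{Z\}'$. Hence $\fB$ acts irreducibly on
\[
\hil=\ker(Z+1).
\]
In this section and in the appendices $\mL$ is the left ideal of $\fB$.

\subsection{A charged representation}

For a real linear functional $\ell$ on pairs of test functions, let $|\ell|_r$ be the best constant in the inequality $|\ell(g)|\le|\ell|_r\|Kg\|$ for $\supp g\subset\mO_r$. We call $\ell$ \emph{locally bounded} if all $|\ell|_r$ are finite. In this case the Riesz lemma gives $\zeta_r\in\fh$ with
\begin{equation}\label{riesz}
\ell(g)=2\re(\zeta_r|Kg)\quad\text{for }\supp g\subset\mO_r,\qquad\|\zeta_r\|\le|\ell|_r .
\end{equation}
If $\ell$ depends only on $g_i$, we take $\zeta_r\in\fh_i$. By \eqref{weyl}, the maps $\operatorname{Ad}D(\zeta_r)^*|_{\M(\mO_r)}$ define an automorphism $\gamma_\ell$ of $\M$ with $\gamma_\ell(W(g))=e^{i\ell(g)}W(g)$. It restricts to a normal automorphism of each $\M(\mO)$. We have
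\begin{equation}\label{shifts}
\gamma_\ell\gamma_{\ell'}=\gamma_{\ell+\ell'},\qquad\gamma_\ell\alpha_x=\alpha_x\gamma_{\ell^x},\qquad\text{where }\ell^x(g)=\ell(g(\cdot-x)).
\end{equation}

Fix a non-zero, real, odd function $b\in C_c^\infty(-1,1)$ with $wb(w)\ge0$. Define
\begin{equation}
c(v)=-\int dw\,b(w)\log(1-wv),\qquad|v|<1 .
\end{equation}
This function is strictly increasing, since $c'(v)=\int dw\,wb(w)/(1-wv)>0$. Let $\mathcal S_b$ be the set of smooth, compactly supported functions $S:[0,\infty)\times(-1,1)\to\mathbb C$ with $S(0,w)=b(w)$. For $S\in\mathcal S_b$ and $\xi\in C_c^\infty(\RR)\subset\fh_1$ we put
\begin{gather*}
\ell_0(g)=\hat g_2(0),\qquad\ell_\xi(g)=2\re(\xi|K_1g_1),\qquad
\ell_S(g)=\re\int_0^\infty\frac{dk}k\int dw\,\overline{S(k,w)}\,\hat g_2(k,kw),\\
f_S(x)=\re\int_0^\infty\frac{dk}k\int dw\,\overline{S(k,w)}\,e^{ik(t-w\xb)}.
\end{gather*}
The inner integrals are $O(k)$, because $\int b=0$. The function $f_S$ is the classical field of the cloud. The next lemma is proved in Appendix~\ref{appB}.

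\begin{lemma}\label{cloud}
The functionals $\ell_0,\ell_\xi,\ell_S$ are locally bounded. For $r\ge1$ and $x\in\RR^2$,
\[
|\ell_\xi^x|_r\le C_\xi r^4\jb{x}^{-1/2},\qquad
|\ell_S^x-f_S(x)\ell_0|_r\le C_Sr^4\jb{x}^{-1}\log(1+\jb{x}).
\]
Moreover, $\lim_{t\to\infty}f_S(t,vt)=c(v)$ for all $S\in\mathcal S_b$ and $|v|<1$.
\end{lemma}

The wave function of the cloud is $\eta_S=\frac12k^{-3/4}(1-w^2)^{3/8}S$. It satisfies
\[
\int|\eta_S|^2=\infty,\qquad\int k|\eta_S|^2<\infty,\qquad\eta_S-\eta_{S'}\in\fh_2\quad(S,S'\in\mathcal S_b).
\]
Fix $S_0\in\mathcal S_b$, and write $\eta=\eta_{S_0}$, $\gamma=\gamma_{\ell_{S_0}}$ and $\eta_n=1_{\{k>1/n\}}\eta\in\fh_2$. By \eqref{weyl} and dominated convergence, there exists the strong limit
\begin{equation}\label{U}
U(x)=\lim_{n\to\infty}D(\eta_n)^*U_0(x)D(\eta_n)=e^{i\int|\eta|^2\sin(px)}D(u(x)\eta-\eta)U_0(x).
\end{equation}
It is a continuous unitary representation on $\F$ with spectrum in $V_+$, and it commutes with $N$. Since $2\re(\eta_n|K_2g_2)\to\ell_{S_0}(g)$, the relation
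\[
U(x)\gamma(A)U(x)^*=\gamma(\alpha_x(A))
\]
holds for Weyl operators. By local normality it holds on $\M$. Our net is
\begin{equation}
\fA(\mO)=\gamma(\fB(\mO))|_{\hil},\qquad\text{with translations }U(x)|_\hil .
\end{equation}
From now on $H$ and $P_E$ refer to $U$.

We will make repeated use of the coherent vectors
\begin{equation}\label{coherent}
\Phi_{\xi,S}=D(\xi\oplus(\eta_S-\eta))\Omega,\qquad\xi\in C_c^\infty(\RR),\ S\in\mathcal S_b .
\end{equation}
They span a dense subspace of $\F$. By \eqref{U}, $U(x)\Phi_{\xi,S}$ equals $\Phi_{u(x)\xi,u(x)S}$ up to a phase.

\begin{proposition}\label{sector}
The representation $A\mapsto\gamma(A)|_\hil$ of $\fB$ is locally normal, faithful and irreducible. Its canonical translations are $U|_\hil$. Their spectral measure is absolutely continuous with respect to Lebesgue measure on $\RR^2$. In particular, $\hil_\pm=\{0\}$ and the mass operator has no eigenvalues.
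\end{proposition}

\begin{proof}
The automorphism $\gamma$ is normal on each $\M(\mO)$ and commutes with $\operatorname{Ad}Z$. So $\gamma(\fB)''=\{Z\}'$, which gives irreducibility. The sign of a non-zero smeared massive field operator is a local unitary which anticommutes with $Z$. Its spacelike translates exchange $\hil$ and $\hil^\perp$, and commute asymptotically in norm with $\gamma(A)$. Hence $\|\gamma(A)|_\hil\|=\|\gamma(A)|_{\hil^\perp}\|=\|A\|$ for $A\in\fB$.

By \eqref{U}, $U$ is a strong limit of unitary conjugates of $U_0$. Conversely, $D(\eta_n)U(x)D(\eta_n)^*$ is given by the last expression in \eqref{U} with $\eta-\eta_n$ in place of $\eta$, and tends strongly to $U_0(x)$. All these operators preserve $\hil$. So $U|_\hil$ and $U_0|_\hil$ have the same spectrum, namely $\{p\in V_+\,|\,p^2\ge1\}$, and $U|_\hil$ is canonical.

For $\Phi=\Phi_{\xi,S}$, formula \eqref{U} gives $(\Phi|U(x)\Phi)=\exp\int d\nu(p)(e^{ipx}-1)$. Here $\nu$ is the sum of the images of $|\xi|^2d\pb$ and $|\eta_S|^2dk\,dw$ in $V_+$. Let $\nu_n$ be the part of the second image with $k>1/n$. It is absolutely continuous, and its mass $m_n$ is finite and tends to infinity. The spectral measure of $\Phi$ is the convolution of a probability measure with $e^{-m_n}\sum_{j\ge0}\nu_n^{*j}/j!$. Its singular part thus has mass at most $e^{-m_n}$ for every $n$, and so vanishes. As the vectors \eqref{coherent} are total, the proof is complete.
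\end{proof}

Thus $(\fA,U|_\hil)$ is a local net in a charged irreducible representation. By faithfulness, we identify $\fA$ with $\fB$ when we speak of its weights and representations.

\subsection{Asymptotic functionals}

For $c\in\RR$, let $\tau_c=\gamma_{c\ell_0}$ be the shift of the generalized free field by the constant $c$. It commutes with $\alpha_x$ and $\operatorname{Ad}Z$, so it preserves $\fB(\mO)$ and $\mL$. We write $L_c=\tau_c(L)$, and note that $L_c\Omega=0$ for $L\in\mL$. The next lemma, proved in Appendix~\ref{appB}, defines the action of $L_c$ on a plane wave.

\begin{lemma}\label{kernel}
For $L\in\mL$ there is a unique continuous function $\RR^2\ni(c,\pb)\mapsto L_c[\pb]\in\hil$ such that $L_c\xi=\int d\pb\,\xi(\pb)L_c[\pb]$ for all $\xi\in C_c^\infty(\RR)\subset\fh_1$. Moreover:
\begin{enumerate}
\item[(a)] $(AL)_c[\pb]=\tau_c(A)L_c[\pb]$ for $A\in\fB$, and $\alpha_x(L)_c[\pb]=e^{-i\bar px}U_0(x)L_c[\pb]$.
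\item[(b)] If $L$ is almost local, then $L_c[\pb]$ is smooth in $\pb$. It is bounded together with each $\pb$-derivative, uniformly in $c\in\RR$ and locally uniformly in $\pb$.
\item[(c)] For each $\pb$ there is $L\in\mL$ with $L_c[\pb]\ne0$ for all $c$.
\end{enumerate}
\end{lemma}

We set $c_{\pb}=c(\pb/\omega_{\pb})$ and define
\begin{equation}
\psi_{\pb}(L',L)=(L'_{c_{\pb}}[\pb]\,|\,L_{c_{\pb}}[\pb]),\qquad\pi_{\pb}(A)=\tau_{c_{\pb}}(A)|_\hil .
\end{equation}
Let $a(\pb)$ be the annihilation operator of a massive particle, and let $n_\Psi(\pb)=\|a(\pb)\Psi\|^2$. By \eqref{U}, $H$ is the sum of the free Hamiltonian of the massive field and a positive operator on the other tensor factor of $\F$. Hence the number and the momenta of the massive particles are bounded by $E$ on $P_E\F$. For $\Psi\in P_E\hil$, the function $n_\Psi$ is therefore integrable and compactly supported, and
\begin{equation}\label{nonzero}
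\int d\pb\,n_\Psi(\pb)=(\Psi|N\Psi)\ge\|\Psi\|^2 .
\end{equation}
The following theorem is the main technical step. Its proof is in Appendix~\ref{appA}.

\begin{theorem}\label{technical}
In the net $(\fA,U|_\hil)$, the limit \eqref{limit} exists for all $\Psi\in\hil$ of bounded energy and all $L,L'\in\mL$, and
\begin{equation}\label{decomposition}
\psi^\out_\Psi(L',L)=2\pi\int d\pb\,n_\Psi(\pb)\,\psi_{\pb}(L',L).
\end{equation}
\end{theorem}

\subsection{Superselection of momentum}

\begin{theorem}\label{main}
The net $(\fA,U|_\hil)$ describes infraparticles with superselected momentum. More precisely:
\begin{enumerate}
\item[(a)] Each $\psi_{\pb}$ is a pure particle weight, with characteristic energy-momentum $(\omega_{\pb},\pb)$ and GNS representation $\pi_{\pb}$. If $\pb\ne\pb'$, then $\pi_{\pb}$ and $\pi_{\pb'}$ are inequivalent.
\item[(b)] Let $\Psi\in\hil$ be any non-zero vector of bounded energy and $X=\{\pb\,|\,n_\Psi(\pb)>0\}$. Then $\psi=\psi_\Psi^\out$ is non-zero, and a single unitary gives the equivalences
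\[
\pi_\psi\simeq\int_X^\oplus d\pb\,\pi_{\pb},\qquad
\Uc(x)\simeq\int_X^\oplus d\pb\,e^{i\bar px},\qquad
\pi_\psi(\fA)''\simeq L^\infty(X,d\pb)\bar\otimes B(\hil).
\]
The center of $\pi_\psi(\fA)''$ has no atoms, equals the commutant, and is generated by $\Qb$.
\end{enumerate}
\end{theorem}

\begin{remark}
The weights $\psi_{\pb}$ do not depend on $\Psi$, and they are defined on all of $\mL$. Since the commutant is abelian, the decomposition involves no choice of a maximal abelian subalgebra.
\end{remark}

\begin{proof}
(a) By Lemma~\ref{kernel}(a) and (c), $\psi_{\pb}$ is a particle weight. The map $|L\rangle\mapsto L_{c_{\pb}}[\pb]$ is a non-zero isometry which intertwines its GNS representation with $\pi_{\pb}$. Since $\tau_c(\fB)=\fB$, the representation $\pi_{\pb}$ is irreducible, so this map is unitary. It carries $U_{\psi_{\pb}}(x)$ to $e^{-i\bar px}U_0(x)|_\hil$. The canonical translations of $\pi_{\pb}$ are $U_0|_\hil$, so $\Uc(x)=e^{i\bar px}$.

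For $\varphi\in C_c^\infty(\RR^2)$ with $\int\varphi=1$, consider
\begin{equation}\label{Ag}
A_{g,\varphi}=\tfrac12\int d^2y\,\varphi(y)\,\alpha_y(W(g)+ZW(g)Z)\in\fB .
\end{equation}
We have $\tau_c(A_{g,\varphi})=e^{ic\ell_0(g)}A_{g,\varphi}$. If $g_1=0$ and $\ell_0(g)=s$, then \eqref{weak} gives
\begin{equation}\label{flux}
\pi_{\pb}(\alpha_{(0,\xb)}(A_{g,\varphi}))\to e^{isc_{\pb}}e^{-\|Kg\|^2/2}1\quad\text{weakly as }\xb\to\infty .
\end{equation}
Equivalent representations yield the same scalar limit. As $s\in\RR$ is arbitrary and $\pb\mapsto c_{\pb}$ is injective, the $\pi_{\pb}$ are pairwise inequivalent.

(b) By \eqref{nonzero}, $X$ has positive measure. Let $\Pi=\int_X^\oplus d\pb\,\pi_{\pb}$ act on $L^2(X)\otimes\hil$. Then
\[
\Pi(A_{g,\varphi})=e^{ic_{\pb}\ell_0(g)}\otimes A_{g,\varphi}|_\hil .
\]
The limit taken in \eqref{flux} shows that $\Pi(\fB)''$ contains the multiplication operators $e^{isc_{\pb}}\otimes1$, $s\in\RR$. They generate $L^\infty(X)\otimes1$, because $c_{\pb}$ is strictly increasing. Hence $\Pi(\fB)''$ also contains all $1\otimes A_{g,\varphi}|_\hil$. These generate $1\otimes B(\hil)$, since the Weyl operators span a weakly dense subspace of $B(\F)$. As $\Pi$ is decomposable, we conclude that
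\[
\Pi(\fB)''=L^\infty(X)\bar\otimes B(\hil),\qquad\Pi(\fB)'=L^\infty(X)\otimes1 .
\]

By Theorem~\ref{technical}, the map
\[
|L\rangle\mapsto\big\{(2\pi n_\Psi(\pb))^{1/2}L_{c_{\pb}}[\pb]\big\}_{\pb\in X}
\]
is an isometry, and it intertwines $\pi_\psi$ with $\Pi$. Its range projection lies in $\Pi(\fB)'$, so it is the characteristic function of a set $X'\subset X$. By Lemma~\ref{kernel}(c) and continuity, each point of $\RR$ has a neighborhood on which some $L_{c_{\pb}}[\pb]$ has no zero. Hence $X\setminus X'$ is a null set, and the map is unitary. In particular $\psi\ne0$.

The canonical translations of $\Pi$ are $1\otimes U_0|_\hil$. By Lemma~\ref{kernel}(a), $U_\psi(x)$ becomes $e^{-i\bar px}\otimes U_0(x)|_\hil$. Thus $\Uc(x)$ is multiplication by $e^{i\bar px}$, and $\Qb$ generates $L^\infty(X)\otimes1$. By Proposition~\ref{sector}, the net has no Wigner particles of any mass, so it describes infraparticles.
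\end{proof}

\begin{remark}
As is expected of charged sectors in electrodynamics, no non-trivial boost is unitarily implemented on $\hil$ in the representation $\gamma$. Indeed, for $g_1=0$, Lemma~\ref{cloud} and \eqref{weak} show that $\gamma(\alpha_{(t,vt)}(W(g)))$ tends weakly to the scalar $e^{ic(v)\ell_0(g)-\|Kg\|^2/2}$. A boost preserves $\ell_0(g)$ and $\|Kg\|$, but changes $c(v)$.
\end{remark}

\section{Conclusions and outlook}\label{outlook}

Superselection of the momentum of an infraparticle is consistent with locality, positivity of energy and Poincar\'e covariance of the observables. In chiral theories in irreducible product representations it does not occur. There the sign of the momentum, and nothing more, is superselected as soon as waves are absent.

Our model is not a model of electrodynamics. It has no interaction, and the cloud is part of the chosen sector rather than being tied to the particle by Gauss' law. The construction is also specific to two dimensions. A heuristic count indicates why: for a scalar field of scaling dimension $\Delta$, a cloud whose field is asymptotically homogeneous of degree zero has energy of order $\int_0^1k^{-2\Delta}dk$. This is finite only for $\Delta<1/2$, whereas positivity requires $\Delta\ge(d-2)/2$ in $d$ spacetime dimensions. Finding an example in physical spacetime remains open. We have also not treated irreducible representations of chiral nets which are not products. They are natural candidates for particle weights of type II or III.

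\appendix

\section{Proof of Theorem~\ref{technical}}\label{appA}

We use a standard estimate. If $G\in C^1$ is supported in a fixed bounded interval, then
\begin{equation}\label{osc}
\Big|\int d\pb\,e^{\pm i\bar px}G(\pb)\Big|\le C\|G\|_{C^1}\big(\jb{x}^{-1/2}1_{\{|\xb|<|t|\}}+\jb{x}^{-1}\big).
\end{equation}
This follows from van der Corput's lemma for $|\xb|<|t|$, and from an integration by parts otherwise. Testing against unit vectors extends it to Hilbert space valued $G$. The same applies to the stationary phase formula used below.

\begin{lemma}\label{commutant}
Let $L\in\M$ satisfy $L\Omega=0$, and let $d_r(L)$ be its distance from $\M(\mO_r)$. If $\zeta\in\fh$ and $\re(\zeta|Kg)=0$ for all $g$ supported in $\mO_r$, then
\[
\|L\zeta\|\le3\,(d_r(L)\|L\|)^{1/2}\|\zeta\| .
\]
\end{lemma}

\begin{proof}
By \eqref{weyl}, $D(s\zeta)$ commutes with $\M(\mO_r)$. So $\|LD(s\zeta)\Omega\|=\|[L,D(s\zeta)]\Omega\|\le2d_r(L)$. With \eqref{taylor} this gives $s\|L\zeta\|\le2d_r(L)+s^2\|L\|\|\zeta\|^2$. Now divide by $s$ and optimize over $s>0$.
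\end{proof}

Note that $\|L_c\|$ and $d_r(L_c)$ do not depend on $c$.

\begin{lemma}\label{expansion}
Let $L\in\mL$ be almost local and $\Phi=\Phi_{\xi,S}=D(\theta)\Omega$, where $\theta=\xi\oplus(\eta_S-\eta)$. There are vectors $\zeta(x)\in\fh$, tending to zero as $|x|\to\infty$, such that, in norm,
\[
\gamma(\alpha_x(L))\Phi=D(\theta)U_0(x)D(\zeta(x))^*\,L_{f_S(x)}u(-x)\xi+O(\jb{x}^{-9/10}).
\]
\end{lemma}

\begin{proof}
Put $c=f_S(x)$ and $\ell=\ell_\xi^x+(\ell_S^x-c\ell_0)$. Since $\operatorname{Ad}D(\theta)^*\circ\gamma=\gamma_{\ell_\xi+\ell_S}$, relations \eqref{shifts} give
\[
\gamma(\alpha_x(L))\Phi=D(\theta)U_0(x)\gamma_\ell(L_c)\Omega .
\]
Let $r=\jb{x}^{1/100}$. Then $d_r(L)$ decreases faster than any power of $\jb x$. Let $\zeta_1\in\fh_1$ and $\zeta_2\in\fh_2$ represent the two summands of $\ell$ on $\mO_r$, as in \eqref{riesz}, and let $\zeta=\zeta_1\oplus\zeta_2$. Lemma~\ref{cloud} gives
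\[
\|\zeta_1\|\le C\jb x^{-46/100},\qquad\|\zeta_2\|\le C\jb x^{-9/10}.
\]
We have $\|\gamma_\ell(L_c)-D(\zeta)^*L_cD(\zeta)\|\le2d_r(L)$. Using \eqref{taylor} and $L_c\Omega=0$, we obtain
\[
\gamma_\ell(L_c)\Omega=D(\zeta)^*L_c\zeta_1+O\big(\|\zeta_2\|+\|\zeta\|^2+d_r(L)\big),
\]
and the error is $O(\jb x^{-9/10})$. Finally, both $\zeta_1$ and $u(-x)\xi$ represent $\ell_\xi^x$ on $\mO_r$. Lemma~\ref{commutant} gives $\|L_c(\zeta_1-u(-x)\xi)\|\le Cd_r(L)^{1/2}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{technical}]
We work on all of $\F$, with the forms
\begin{align*}
\sigma_t(\Phi',\Phi)&=\int d\xb\,\big(\gamma(\alpha_{(t,\xb)}(L'))\Phi'\,\big|\,\gamma(\alpha_{(t,\xb)}(L))\Phi\big),\\
\sigma_\infty(\Phi',\Phi)&=2\pi\int d\pb\,\psi_{\pb}(L',L)\,(a(\pb)\Phi'|a(\pb)\Phi).
\end{align*}
We have to show that $\sigma_t\to\sigma_\infty$ on $P_E\F$. Let $L=AB$ and $L'=A'B'$, with $B,B'\in\mL_0$. On $P_E\F$, all these forms are bounded by $C\|A\|\|A'\|$. For $\sigma_t$ this is Theorem~\ref{buchholz}(b) for the net $(\gamma(\fB),U)$. For $\sigma_\infty$ it follows from Lemma~\ref{kernel} and the bounds on the number and momenta of massive particles. We may therefore take $A,A'$ local, so that $L,L'$ are almost local.

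\emph{Coherent vectors.} Let $\Phi=\Phi_{\xi,S}=D(\theta)\Omega$ and $\Phi'=\Phi_{\xi',S'}=D(\theta')\Omega$. By Lemma~\ref{kernel},
\[
Y(x):=L_{f_S(x)}u(-x)\xi=\int d\pb\,e^{-i\bar px}\xi(\pb)L_{f_S(x)}[\pb].
\]
Lemma~\ref{kernel}(b), estimate \eqref{osc} and Lemma~\ref{expansion} yield
\begin{equation}\label{bound}
\|\gamma(\alpha_x(L))\Phi\|\le C\big(\jb x^{-1/2}1_{\{|\xb|<|t|\}}+\jb x^{-9/10}\big).
\end{equation}
The same holds for $L',\Phi'$. So the $L^2(d\xb)$ norms of these functions are bounded uniformly in $t\in\RR$, and the region $|\xb|\ge t$ does not contribute to $\sigma_t$ as $t\to\infty$.

In the remaining region put $x=(t,vt)$, so that $d\xb=t\,dv$. Fix $|v|<1$, and define $\pb$ by $v=\pb/\omega_{\pb}$. We apply the stationary phase formula, whose remainder is uniform in $c$ by Lemma~\ref{kernel}(b). Since $f_S(t,vt)\to c_{\pb}$, it gives, in norm,
\[
t^{1/2}e^{it/\omega_{\pb}+i\pi/4}\,Y(t,vt)\to(2\pi\omega_{\pb}^3)^{1/2}\xi(\pb)L_{c_{\pb}}[\pb].
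\]
The primed vector converges likewise, with the same phase factor. The unitaries $D(\zeta(x))^*$ of Lemma~\ref{expansion} tend strongly to $1$. By \eqref{weyl} and \eqref{weak}, $U_0(x)^*D(\theta')^*D(\theta)U_0(x)$ tends weakly to $(\Phi'|\Phi)1$. Hence
\[
t\,\big(\gamma(\alpha_x(L'))\Phi'\,\big|\,\gamma(\alpha_x(L))\Phi\big)\to2\pi\omega_{\pb}^3\,\overline{\xi'(\pb)}\xi(\pb)\,(\Phi'|\Phi)\,\psi_{\pb}(L',L).
\]
By \eqref{bound} the left-hand side is uniformly bounded. We have $dv=\omega_{\pb}^{-3}d\pb$ and $a(\pb)\Phi=\xi(\pb)\Phi$. Dominated convergence thus gives $\sigma_t(\Phi',\Phi)\to\sigma_\infty(\Phi',\Phi)$.

\emph{Vectors of bounded energy.} Up to a phase, $e^{isH}\Phi$ is again of the form \eqref{coherent}. So $\sigma_t(e^{is'H}\Phi',e^{isH}\Phi)$ converges to the corresponding value of $\sigma_\infty$. It is bounded uniformly in $t,s,s'$, by the Cauchy--Schwarz inequality and the uniform $L^2$ bounds at times $t-s'$ and $t-s$.

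Let $h\in C_c^\infty(\RR)$ equal one on $[0,E]$, and write $h(H)$ as the integral of $e^{isH}$ against a Schwartz function. Dominated convergence yields
\[
\sigma_t(h(H)\Phi',h(H)\Phi)\to\sigma_\infty(h(H)\Phi',h(H)\Phi).
\]
To move the integrals inside $\sigma_\infty$ we used that this form is continuous in the graph norm of $N^{1/2}$ on vectors whose massive momenta lie in a fixed compact set, and that $e^{isH}$ preserves these momenta and commutes with $N$.

The span of the vectors $h(H)\Phi_{\xi,S}$ lies in a fixed subspace $P_{E'}\F$, and its closure contains $P_E\F$. The forms are uniformly bounded on $P_{E'}\F$, so the convergence extends to $P_E\F$.
\end{proof}

\section{Proofs of Lemmas~\ref{cloud} and \ref{kernel}}\label{appB}

We begin with a pointwise bound. Its proof treats the mass as an additional momentum variable, as in the Jost--Lehmann--Dyson representation \cite{Dy58}.

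\begin{lemma}\label{pointwise}
Let $r\ge1$, $R>0$, and let $g\in C_c^\infty(\mO_r)$ be a single real function. For $j=0,1,2$,
\[
\sup_{|\pb|\le R}|\partial_{\pb}^j\hat g(\bar p)|\le C_Rr^4\|K_1g\|,\qquad
\sup_{0\le k\le R,\,|w|<1}|\partial_k^j\hat g(k,kw)|\le C_Rr^4\|K_2g\| .
\]
\end{lemma}

\begin{proof}
For $z=(z_1,z_2)\in\RR^2$, put
\[
F_0(z)=\int d^2x\,g(x)\cos(|z|t)e^{-iz_1\xb},\qquad
F_1(z)=\int d^2x\,g(x)\frac{\sin(|z|t)}{|z|}e^{-iz_1\xb}.
\]
Then $\hat g(|z|,z_1)=F_0(z)+i|z|F_1(z)$. By finite propagation speed for the wave equation in two space dimensions, the bounded functions $F_0,F_1$ are Fourier transforms of distributions supported in the disc of radius $r$. Hence $F_i=F_i*\kappa_r$, where $\kappa_r(z)=r^2\kappa(rz)$ for a fixed Schwartz function $\kappa$. The derivatives of $\kappa_r$ of order at most two are bounded by $Cr^4\jb z^{-2}$.

The $F_i$ are even in $z_2$. Since $g$ is real, $F_i(-z_1,z_2)=\overline{F_i(z)}$, so the mixed terms in $|\hat g|^2$ are odd in $z_1$. With $z_2=(p^2)^{1/2}$ we obtain
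\[
\|K_2g\|^2=\int_{z_2>0}\frac{d^2z}{z_2^{1/2}|z|}\big(|F_0|^2+|z|^2|F_1|^2\big)
\ge\frac12\int d^2z\,\big(|z|^{-3/2}|F_0|^2+|z|^{1/2}|F_1|^2\big).
\]
The integral $\int d^2z'\,(|z'|^{3/2}+|z'|^{-1/2})\jb{z-z'}^{-4}$ is bounded for $|z|\le R$. By the Cauchy--Schwarz inequality, the derivatives of $F_i=F_i*\kappa_r$ of order at most two are bounded there by $C_Rr^4\|K_2g\|$. Restricting to the rays $z=k(w,\sqrt{1-w^2})$ gives the second estimate.

The functions $F_i(\,\cdot\,,1)$ are Fourier transforms of distributions supported in $[-r,r]$, and
\[
\|K_1g\|^2=\int d\pb\,\big(\omega_{\pb}^{-1}|F_0(\pb,1)|^2+\omega_{\pb}|F_1(\pb,1)|^2\big).
\]
The same argument in one variable gives the first estimate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cloud}]
Lemma~\ref{pointwise} with $k=0$ shows that $\ell_0$ is locally bounded. The bound on $\ell_\xi^x$ follows from Lemma~\ref{pointwise} and from \eqref{osc} with $G(\pb)=\overline{\xi(\pb)}\omega_{\pb}^{-1/2}\hat g_1(\bar p)$. Next,
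\[
\ell_S^x(g)-f_S(x)\ell_0(g)=\re\int dw\int_0^\infty dk\,e^{ik(t-w\xb)}G(k,w),\qquad
G=\overline S\;\frac{\hat g_2(k,kw)-\hat g_2(0)}k .
\]
For $\supp g\subset\mO_r$, Lemma~\ref{pointwise} gives $|G|+|\partial_kG|\le Cr^4\|K_2g_2\|$. After an integration by parts, the $k$-integral is bounded by $Cr^4\|K_2g_2\|\jb{t-w\xb}^{-1}$. Distinguishing the cases $|t|\ge2|\xb|$ and $|t|<2|\xb|$, we find
\[
\int_{-1}^1dw\,\jb{t-w\xb}^{-1}\le C\jb x^{-1}\log(1+\jb x).
\]
This proves the second bound. For $x=0$ it shows that $\ell_S$ is locally bounded.

The function $k^{-1}(S(k,w)-b(w)e^{-k})$ is integrable. By the Riemann--Lebesgue lemma in the variable $k$, its contribution to $f_S(t,vt)$ tends to zero. Since $\int b=0$, the remaining contribution is
\[
\int dw\,b(w)\int_0^\infty\frac{dk}k\,e^{-k}\big(\cos(kt(1-wv))-1\big)
=-\frac12\int dw\,b(w)\log\big(t^{-2}+(1-wv)^2\big).
\]
It converges to $c(v)$.
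\end{proof}

\begin{proof}[Proof of Lemma~\ref{kernel}]
Let first $L$ be almost local, and fix $R>0$. Choose a real $g\in C_c^\infty(\mO_1)$ such that $\chi=iK_1g$ has no zero in $[-R,R]$. A non-negative $g\neq0$ with sufficiently small support will do. By locality, $u(0,\xb)\chi$ satisfies the hypothesis of Lemma~\ref{commutant} with $r=|\xb|-1$. So $\|L_cu(0,\xb)\chi\|$ decreases rapidly in $\xb$, uniformly in $c$. For $|\pb|<R$ put
\[
L_c[\pb]=\frac1{2\pi\chi(\pb)}\int d\xb\,e^{i\pb\xb}L_cu(0,\xb)\chi\in\hil .
\]
Fourier inversion, applied to $\xi/\chi$, gives the required formula for $\xi$ supported in $(-R,R)$. The rapid decrease gives (b). The map $c\mapsto L_c$ is strongly continuous, because $\tau_c$ is implemented on $\M(\mO_r)$ by a continuous group $D(c\zeta_r)^*$. Dominated convergence then gives joint continuity in $(c,\pb)$.

A continuous kernel is unique, so the definitions for different $R$ agree. For general $L=\sum_j A_jB_j$, with $B_j\in\mL_0$, the kernel is $\sum_j\tau_c(A_j)(B_j)_c[\pb]$. Part (a) follows from uniqueness.

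For (c), define $L$ by \eqref{Ag} with $g=(g_1,0)$, but now with $\hat\varphi\in C_c^\infty(\RR^2\setminus V_+)$. Then $L\in\mL_0$ and $L_c=L$. For $\xi,\xi'\in\fh_1$,
\[
(\xi'|W(\pm g)\xi)=e^{-\|Kg\|^2/2}\big((\xi'|\xi)-(\xi'|K_1g_1)(K_1g_1|\xi)\big).
\]
As $\hat\varphi(0)=0$, the component of $L_c[\pb]$ in $\fh_1$ is the function
\[
\pb'\mapsto-e^{-\|Kg\|^2/2}\,\hat\varphi(\bar p\,'-\bar p)\,(K_1g_1)(\pb')\,\overline{(K_1g_1)(\pb)} .
\]
For $\pb'\ne\pb$ the vector $\bar p\,'-\bar p$ is spacelike. So $\varphi$ and $g_1$ can be chosen to make this function non-zero.
\end{proof}

\end{document}
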